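\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\pro}{\textup{pro-}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title{Pro-homotopy equivalences of simply connected towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map of inverse systems of spaces can be invertible in two senses: in the
pro-category of the homotopy category, or in the homotopy category of the
pro-category. The second condition implies the first. Edwards and Hastings
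asked about the converse, which is known to hold for pointed connected towers
of bounded dimension. We show that the bound on dimension cannot be removed.
The converse fails for towers of pointed spaces that have finite homotopy
groups and are as highly connected as one likes.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to do homotopy theory with inverse systems of
spaces. One can pass to homotopy classes first and work in $\pro\Ho(\sSet)$,
as in \'etale homotopy theory and classical shape theory \cite{AM} \cite{MS}.
Or one can keep the diagrams commutative and invert the levelwise weak
equivalences afterwards. This gives the category $\Ho(\pro\sSet)$ that
underlies strong shape theory \cite{EH}. The evident functor
\[
\Ho(\pro\sSet) \to \pro\Ho(\sSet)
\]
forgets the homotopies that make squares commute, so it is not faithful.
The question of whether it nevertheless reflects isomorphisms goes back to
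Edwards and Hastings \cite{EH}.

Part of that question concerns base points and fundamental groups \cite{DG}.
We are interested in the part that remains when the spaces are pointed and
connected and all homotopies preserve base points. Here the evidence has
been positive. An isomorphism of $\pro\Ho(\sSet_*)$ induces isomorphisms on
all homotopy pro-groups. For connected towers of bounded dimension, the
Whitehead theorem then shows that it is invertible in the stronger sense
\cite{EG} \cite{EH}. For towers of spectra no bound is needed, since the
cofiber is pro-zero.

We show that the answer to the pointed question is no.
Theorem \ref{thm:main} gives, for every $r \geq 1$, an explicit map of towers
of $r$-connected pointed Kan complexes that is invertible in
$\pro\Ho(\sSet_*)$ but not in $\Ho(\pro\sSet)$. The Kan complexes can be
chosen with finitely many simplices in each dimension, or they can be chosen
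to be rational. Thus connectivity, finite type, and rationality are all
insufficient as substitutes for the bound on dimension.

The construction starts with two increasing sequences of groups
$H_n \subset G_n$ that are isomorphic ``up to conjugation''. Conjugations
give unpointed homotopies between maps of classifying spaces. When we map the
classifying spaces into a fixed space $K$, we obtain two towers, and the
homotopies become pointed because they fix the constant map. The difficulty is
that a simply connected $K$ seems unable to tell whether two group elements
commute. But it can do so in families: the fundamental group of $\Map(T,K)$
can contain any given group of unitriangular matrices, however highly
connected $K$ is. So we take the $G_n$ to be unitriangular. For each $m$ we
find a space $K$ that obstructs a coherent inverse across $m$ levels of the
tower, and then we take the product over all $m$.

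The same obstruction shows that pointed pro-homotopy equivalences of simply
connected towers are not preserved by homotopy base change
(Corollary \ref{cor:base-change}). Our spaces are infinite-dimensional, and
we do not settle the special case of towers of finite complexes, which
corresponds to the shape theory of compact metric spaces. For such towers we
prove only that there is no uniform bound on the number of levels needed to
make an inverse coherent (Corollary \ref{cor:finite}).

\subsection{Related work}

Edwards and Hastings \cite{EH} constructed $\Ho(\pro\sSet)$ and showed that
two towers that are isomorphic in $\pro\Ho(\sSet)$ are also isomorphic in
$\Ho(\pro\sSet)$. Their argument replaces the given map by another one, and
our example shows that this cannot be avoided even in the simply connected
case. We use the description of their weak equivalences given in \cite{I}.

The geometric forms of the question are due to Chapman and Siebenmann
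\cite{CS} for proper homotopy and to Dydak and Segal \cite{DS} for compacta;
see \cite{Me} for a more recent account. Dydak and Geoghegan \cite{DG} studied
the effect of an unpointed pro-homotopy equivalence on fundamental pro-groups.
That issue does not arise for our towers.

Groups that are isomorphic only up to conjugation are a known source of
counterexamples in unpointed homotopy theory \cite{H}. The standard example is
the shift on the infinite symmetric group \cite[Prop.~4.1]{MMS} \cite{AC}, and
Lemma \ref{lem:groups} is a unitriangular analogue of it. Unitriangular
matrices of cochains are familiar from the theory of Massey products \cite{D}.

\section{Towers}

A space is a simplicial set, and $\Map(A,B)$ is always the unpointed mapping
space. We write $R$ for the fibrant replacement functor $\mathrm{Ex}^\infty$.

A tower $X$ is a diagram $X_1 \leftarrow X_2 \leftarrow \cdots$ of spaces.
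We write $b$ for each of the bonding maps $X_m \to X_n$. A level map is a
natural transformation between two towers, or more generally between two
diagrams on the same cofiltered category.

\begin{defn}
\mbox{}
\begin{enumerate}
\item[(a)]
A map in $\pro\sSet$ is a \dfn{pro-homotopy equivalence} if it becomes an
isomorphism in $\pro\Ho(\sSet)$.
\item[(b)]
A map in $\pro\sSet_*$ is a \dfn{pointed pro-homotopy equivalence} if it
becomes an isomorphism in $\pro\Ho(\sSet_*)$.
\item[(c)]
A map in $\pro\sSet$ is a \dfn{strict weak equivalence} if it is isomorphic,
as an arrow of $\pro\sSet$, to a level map that is a weak equivalence at every
level.
\end{enumerate}
\end{defn}

We need one general fact about pro-spaces \cite[\S 3.3]{EH}
\cite[\S\S 3--4]{I}.

\begin{thm}
\label{thm:strict}
The strict weak equivalences are the weak equivalences of a model structure on
$\pro\sSet$. In particular, a map is invertible in the resulting homotopy
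category $\Ho(\pro\sSet)$ if and only if it is a strict weak equivalence.
\end{thm}

Forgetting base points and taking singular complexes both preserve levelwise
weak equivalences. So if a pointed map is not a strict weak equivalence, then
it is not invertible in $\Ho(\pro\sSet_*)$, and its geometric realization is
not invertible in the corresponding categories of topological pro-spaces.

The following criterion is the easy half of Morita's lemma \cite{MS}.

\begin{lemma}
\label{lem:morita}
Let $f\colon X \to Y$ be a level map of pointed towers. Suppose that there are
pointed maps $g_n\colon Y_{n+1} \to X_n$ and pointed homotopies
$f_n g_n \simeq b$ and $g_n f_{n+1} \simeq b$. Then $f$ is a pointed
pro-homotopy equivalence.
\end{lemma}

\begin{proof}
We have $g_n b \simeq g_n f_{n+1} g_{n+1} \simeq b g_{n+1}$, so the $g_n$
define a map $Y \to X$ in $\pro\Ho(\sSet_*)$. The two given homotopies show
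that it is inverse to $f$.
\end{proof}

Next we describe how to show that a map is not a strict weak equivalence.

\begin{defn}
\label{defn:coherent}
Let $f\colon X \to Y$ be a level map of towers, and let $m \geq 1$.
\begin{enumerate}
\item[(a)]
The map $f$ is \dfn{coherent at level} $m$ if there is a commutative diagram
\[
\xymatrix{
X_m \ar[r] \ar[d]_{f_m} & A \ar[r] \ar[d]^{w} & X_1 \ar[d]^{f_1} \\
Y_m \ar[r] & A' \ar[r] & Y_1 }
\]
in which $w$ is a weak equivalence and the horizontal composites are the
bonding maps.
\item[(b)]
A \dfn{test loop at level} $m$ consists of a space $T$, a map
$x\colon T \to X_m$, and a homotopy $\lambda\colon T \times \Delta^1 \to Y_m$
from $f_m x$ to itself.
\item[(c)]
The test loop \dfn{lifts} if the class of $b\lambda$ is in the image of
\[
\pi_1(\Map(T,RX_1), bx) \to \pi_1(\Map(T,RY_1), f_1 bx).
\]
\end{enumerate}
\end{defn}

If $X_1$ and $Y_1$ are Kan complexes, then $R$ can be omitted from part (c).

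\begin{lemma}
\label{lem:obstruction}
Let $f$ be a level map of towers.
\begin{enumerate}
\item[(a)]
If $f$ is a strict weak equivalence, then it is coherent at some level $m$.
\item[(b)]
If $f$ is coherent at level $m$, then every test loop at level $m$ lifts.
\end{enumerate}
\end{lemma}

\begin{proof}
A level map is a pro-object in the category of arrows of $\sSet$. The set of
maps between two arrows is a pullback of three sets of maps, and pullbacks of
sets commute with limits and with filtered colimits. So the functor from
pro-arrows to arrows of $\pro\sSet$ is fully faithful.

If $f$ is a strict weak equivalence, it follows that the pro-arrow $\{f_n\}$ is
isomorphic to a pro-arrow $\{w_s\}$ consisting of weak equivalences. The
isomorphism and its inverse provide maps of arrows $f_n \to w_s \to f_1$ for
some $s$ and $n$. Their composite becomes equal to the bonding map after
precomposition with $f_m \to f_n$ for some $m \geq n$. This proves part (a).

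For part (b), apply $\Map(T,R(-))$ to the diagram of
Definition \ref{defn:coherent}(a), and use the images of $x$ as base points.
The middle vertical map induces an isomorphism on $\pi_1$. So the image of
$[\lambda]$ in $\pi_1 \Map(T,RA')$ comes from $\pi_1 \Map(T,RA)$, and we push
this element forward to $\pi_1 \Map(T,RX_1)$.
\end{proof}

\section{The counterexample}

Fix a field $k$ and an integer $r \geq 1$. Let $V$ be the vector space over
$k$ with basis $e_0, e_1, \ldots$. For $v = \sum v_i e_i$, write
$\eps_n(v) = v_0 + \cdots + v_n$.

\begin{defn}
For $n \geq 1$, let $G_n$ be the group of matrices $(g_{ij})_{0 \leq i,j \leq n}$
over $k$ with $g_{ii} = 1$ and with $g_{ij} = 0$ for $i < j$. It acts on $V$ by
$g e_j = \sum_i g_{ij} e_i$ for $j \leq n$ and $g e_j = e_j$ for $j > n$. Let
\[
H_n = \{ g \in G_n \mid \eps_n g = \eps_n \}.
\]
\end{defn}

We regard $G_n$ as a subgroup of $G_{n+1}$ by means of the action on $V$.
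Elements of $G_n$ do not change the coordinate $v_{n+1}$, so
$H_n \subset H_{n+1}$. Note that $H_1$ is the trivial group.

We recall three standard simplicial constructions. First, let
$C^*(\Delta^d)$ be the ring of normalized cochains on $\Delta^d$ with
coefficients in $k$. Its cup product is associative, unital, and natural in
$\Delta^d$. The Eilenberg--Mac Lane space $K(k,s)$ has as $d$-simplices the
$s$-cocycles on $\Delta^d$. Maps $A \to K(k,s)$ are the normalized
$s$-cocycles on $A$, and homotopy classes of maps are cohomology classes
\cite[\S\S 23--24]{Ma}.

Second, for a simplicial group $U$, let $EU$ be the simplicial group with
$(EU)_d = (U_d)^{d+1}$, where an operator $\alpha\colon [c] \to [d]$ acts by
\[
\alpha^*(u_0, \ldots, u_d) = (\alpha^* u_{\alpha(0)}, \ldots, \alpha^* u_{\alpha(c)}).
\]
It is a contractible Kan complex, being a simplicial group and the diagonal of a
bisimplicial set with contractible rows. It contains $U$ as the diagonal
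subgroup, and we put $BU = EU/U$. The projection $EU \to BU$ is a principal
fibration with fiber $U$, and $BU$ is a Kan complex with one vertex
\cite[\S\S 17--18]{Ma}. For a discrete group, this is the usual nerve.

Third, for a pointed Kan complex $Z$, the Eilenberg subcomplex
$Z\langle s \rangle$ consists of the simplices whose $s$-skeleton lies at the
base point. It is a Kan complex with one simplex in each dimension up to $s$,
and its homotopy groups above dimension $s$ are those of $Z$ \cite[\S 8]{Ma}.
It is immediate from the definition that pointed maps and pointed homotopies
restrict to Eilenberg subcomplexes.

\begin{defn}
\label{defn:K}
For $m \geq 1$, let $q_m = 2(r+m)$. Let $U_m$ be the simplicial group whose
$d$-simplices are the matrices $(u_{ij})_{0 \leq i,j \leq m+1}$ over
$C^*(\Delta^d)$ such that $u_{ii} = 1$, $u_{ij} = 0$ for $i<j$, and $u_{ij}$ is
a cocycle of degree $q_m(i-j)$ for $i > j$. Let $K_m = BU_m$.
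\end{defn}

These matrices are closed under multiplication because a product of cocycles
is a cocycle, and inverses are given by a finite geometric series. As a
pointed space, though not as a group, $U_m$ is the product of the spaces
$K(k, q_m(i-j))$ for $i>j$.

\begin{defn}
\label{defn:example}
For a space $B$, point $\Map(B,K_m)$ at the constant map, and let
\[
\Phi(B) = \prod_{m \geq 1} \Map(B, K_m) \langle r+m \rangle.
\]
Let $X_n = \Phi(BG_n)$ and $Y_n = \Phi(BH_n)$. The bonding maps and the level
map $f\colon X \to Y$ are induced by the inclusions of groups.
\end{defn}

\begin{thm}
\label{thm:main}
Let $f\colon X \to Y$ be the map of Definition \ref{defn:example}.
\begin{enumerate}
\item[(a)]
Each $X_n$ and each $Y_n$ is an $r$-connected pointed Kan complex whose
homotopy groups are vector spaces over $k$. If $k$ is finite, then these
spaces have finitely many simplices in each dimension.
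\item[(b)]
The map $f$ is a pointed pro-homotopy equivalence.
\item[(c)]
The map $f$ is not invertible in $\Ho(\pro\sSet)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is a special case of Lemma \ref{lem:levels} below. Part (b) follows
from Lemmas \ref{lem:morita} and \ref{lem:inverse}.

If $f$ were invertible in $\Ho(\pro\sSet)$, then Theorem \ref{thm:strict} and
Lemma \ref{lem:obstruction} would give a level $m$ at which every test loop
lifts. Lemma \ref{lem:no-lift} shows that there is no such level.
\end{proof}

We now supply the lemmas that were quoted in this proof.

\begin{lemma}
\label{lem:levels}
For every space $B$, the space $\Phi(B)$ is a Kan complex with one simplex in
each dimension up to $r$, and its homotopy groups are vector spaces over $k$.
If $k$ is finite and $B$ has finitely many simplices in each dimension, then so
does $\Phi(B)$.
\end{lemma}

\begin{proof}
The $m$th factor of $\Phi(B)$ is a Kan complex with one simplex in each
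dimension up to $r+m$. This gives the first claim, and it shows that the other
two can be checked one factor at a time.

The fibration $\Map(B,EU_m) \to \Map(B,K_m)$ has contractible total space, and
its fiber over the base point is $\Map(B,U_m)$. Therefore, for $l \geq 2$,
\[
\pi_l \Map(B,K_m) \cong \pi_{l-1} \Map(B,U_m) \cong
\bigoplus_{i>j} H^{q_m(i-j)-l+1}(B;k).
\]

Let $N = q_m(m+1)$. A simplex of $U_m$ is determined by its faces of dimension
at most $N$. A simplex $[u_0, \ldots, u_d]$ of $K_m$ is determined by the
elements $u_l u_0^{-1}$. The restriction of $u_l u_0^{-1}$ to the face with
vertex set $S$ can be read off from the face of $[u_0, \ldots, u_d]$ with vertex
set $S \cup \{0,l\}$. So a simplex of $K_m$ is determined by its faces of
dimension at most $N+2$, and a map $B \times \Delta^d \to K_m$ is determined by
its restriction to the $(N+2)$-skeleton. Under the finiteness hypotheses,
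there are only finitely many such restrictions.
\end{proof}

Define $c_n \in G_{n+1}$ and $a \in G_1$ by
\[
c_n(v) = v - \eps_n(v)\, e_{n+1}, \qquad a(v) = v + v_0\, e_1.
\]
The element $c_n$ will be used twice: it provides the homotopy inverse of $f$,
and it provides the test loop that does not lift.

\begin{lemma}
\label{lem:groups}
Let $n \geq 1$.
\begin{enumerate}
\item[(a)]
The group $c_n G_n c_n^{-1}$ is contained in $H_{n+1}$.
\item[(b)]
The element $c_n$ commutes with every element of $H_n$, but it does not commute
with $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ belong to $G_n$. We have $\eps_{n+1}(c_n v) = v_{n+1}$, and $g$ does
not change this coordinate. So $\eps_{n+1} c_n g = \eps_{n+1} c_n$, which says
that $c_n g c_n^{-1}$ belongs to $H_{n+1}$.

Since $g$ fixes $e_{n+1}$, we also have
\[
g c_n v - c_n g v = \bigl( \eps_n(gv) - \eps_n(v) \bigr)\, e_{n+1}.
\]
Thus $g$ commutes with $c_n$ exactly when it belongs to $H_n$. Finally,
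$\eps_n(a e_0) - \eps_n(e_0) = 1$, so $a$ does not belong to $H_n$.
\end{proof}

A homotopy $h\colon B \times \Delta^1 \to B'$ induces a homotopy
\[
\Map(B',K_m) \times \Delta^1 \to \Map(B,K_m).
\]
The induced homotopy fixes the constant map, whether or not $h$ preserves any
base point. So it restricts to Eilenberg subcomplexes, and we obtain a
\emph{pointed} homotopy $\Phi(h)\colon \Phi(B') \times \Delta^1 \to \Phi(B)$.

\begin{lemma}
\label{lem:inverse}
There are pointed maps $g_n\colon Y_{n+1} \to X_n$ with $f_n g_n = b$, and
there are pointed homotopies $X_{n+1} \times \Delta^1 \to X_n$ between
$g_n f_{n+1}$ and $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:groups}(a), conjugation by $c_n$ is a homomorphism
$\psi_n\colon G_n \to H_{n+1}$. Let $g_n = \Phi(B\psi_n)$. By
Lemma \ref{lem:groups}(b), the restriction of $\psi_n$ to $H_n$ is the
inclusion, so $f_n g_n = b$.

The composite $G_n \to H_{n+1} \subset G_{n+1}$ is conjugate to the inclusion.
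Viewed as a natural transformation, $c_n$ gives a homotopy
$BG_n \times \Delta^1 \to BG_{n+1}$ between the two induced maps of nerves.
Applying $\Phi$ to it gives the required pointed homotopy.
\end{proof}

The next lemma explains the choice of degrees in Definition \ref{defn:K}.
Let $T_m$ be the $q_m(m+1)$-skeleton of $K(k,q_m)$.

\begin{lemma}
\label{lem:injective}
There is a map $\theta\colon T_m \times BG_{m+1} \to K_m$ that is constant on
$* \times BG_{m+1}$ and whose adjoint
\[
\theta'\colon BG_{m+1} \to \Map(T_m, K_m)
\]
is injective on fundamental groups.
\end{lemma}

\begin{proof}
We omit the subscripts from $q_m$, $T_m$, $U_m$, $K_m$, and $G_{m+1}$.
A $d$-simplex $t$ of $T$ is a $q$-cocycle on $\Delta^d$. For $g$ in $G$, define
$\rho_t(g)$ in $U_d$ by
\[
\rho_t(g)_{ij} = g_{ij}\, t^{\,i-j} \qquad (i \geq j),
\]
where the powers are cup powers and $t^0 = 1$. Since
$t^{\,i-l}\, t^{\,l-j} = t^{\,i-j}$, the map $\rho_t\colon G \to U_d$ is a
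homomorphism. It is trivial when $t = 0$, and
$\alpha^* \rho_t(g) = \rho_{\alpha^* t}(g)$ for each simplicial operator
$\alpha$. So the formula
\[
(t; g_0, \ldots, g_d) \mapsto (\rho_t(g_0), \ldots, \rho_t(g_d))
\]
defines a map $T \times EG \to EU$. It descends to a map
$\theta\colon T \times BG \to K$ that is constant on $* \times BG$.

Taking adjoints gives a map of fiber sequences
\[
\xymatrix{
G \ar[r] \ar[d] & EG \ar[r] \ar[d] & BG \ar[d]^{\theta'} \\
\Map(T,U) \ar[r] & \Map(T,EU) \ar[r] & \Map(T,K), }
\]
in which the left vertical map sends $g$ to the map $t \mapsto \rho_t(g)$. The
boundary map $\pi_1 BG \to \pi_0 G = G$ is a bijection. By naturality of
boundary maps, it suffices to show that $g = 1$ whenever $t \mapsto \rho_t(g)$
is homotopic to the constant map.

Let $\iota \in H^q(T;k)$ be the restriction of the fundamental class of
$K(k,q)$. For $i > j$, the $(i,j)$ entry of $t \mapsto \rho_t(g)$ is a map
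$T \to K(k,q(i-j))$ that represents $g_{ij}\, \iota^{\,i-j}$. So if
$t \mapsto \rho_t(g)$ is null-homotopic, then all of these classes vanish.

Since $q$ is even, $H^q(\mathbb{CP}^\infty;k)$ contains a class whose powers are
all non-zero. Hence all powers of the fundamental class of $K(k,q)$ are
non-zero. Restriction to $T$ is injective on cohomology in degrees up to
$q(m+1)$, so $\iota^{\,i-j} \neq 0$ for $i - j \leq m+1$. It follows that
$g_{ij} = 0$ for all $i>j$.
\end{proof}

\begin{lemma}
\label{lem:no-lift}
For every $m \geq 1$, the map $f$ has a test loop $(T_m, x, \lambda)$ at
level $m$ that does not lift.
\end{lemma}

\begin{proof}
Write $T = T_m$ and $Z = \Map(T,K_m)$. The other adjoint of $\theta$ is a
pointed map $T \to \Map(BG_{m+1},K_m)$. It lands in
$\Map(BG_{m+1},K_m)\langle r+m \rangle$, because $T$ has just one simplex in
each dimension below $q_m$, and $q_m > r+m$. Let
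\[
z\colon T \to \Phi(BG_{m+1}) = X_{m+1}
\]
be the map that has this $m$th coordinate and is constant in the other
coordinates. Let $x = bz\colon T \to X_m$.

The element $c_m$ commutes with $H_m$ by Lemma \ref{lem:groups}(b). So it
defines a homotopy $h\colon BH_m \times \Delta^1 \to BG_{m+1}$ from the
inclusion to itself, which moves the vertex of $BH_m$ along the edge $c_m$.
Let $\lambda$ be the composite
\[
\xymatrix@1@C=2.6pc{
T \times \Delta^1 \ar[r]^-{z \times 1} & X_{m+1} \times \Delta^1
\ar[r]^-{\Phi(h)} & Y_m. }
\]
It is a homotopy from $f_m x$ to itself.

Suppose that this test loop lifts. Since $X_1$ and $Y_1$ are Kan complexes,
there is a loop $\mu$ at $bx$ in $\Map(T,X_1)$ with
$[f_1 \mu] = [b\lambda]$. Projection onto the $m$th factor and exchange of
variables give a map
\[
\Map(T, \Phi(B)) \to \Map(T, \Map(B,K_m)) \cong \Map(B,Z)
\]
that is natural in $B$. Since $H_1$ is trivial, we get a commutative square
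\[
\xymatrix{
\Map(T,X_1) \ar[r] \ar[d]_{f_1} & \Map(BG_1,Z) \ar[d] \\
\Map(T,Y_1) \ar[r] & Z, }
\]
whose right vertical map is evaluation at the vertex.

The top map takes $bx$ to the restriction of $\theta'$ to $BG_1$. So it takes
$\mu$ to a homotopy $\mu'\colon BG_1 \times \Delta^1 \to Z$ from this
restriction to itself. The bottom map takes $b\lambda$ to the loop
$\theta'(c_m)$. Hence the restriction of $\mu'$ to $* \times \Delta^1$
represents $[\theta'(c_m)]$ in $\pi_1 Z$.

Now restrict $\mu'$ along the edge $a\colon \Delta^1 \to BG_1$. The result is a
square in $Z$ with two opposite sides representing $[\theta'(a)]$ and the other
two representing $[\theta'(c_m)]$. So these two elements of $\pi_1 Z$ commute.
By Lemma \ref{lem:injective}, the elements $a$ and $c_m$ commute in $G_{m+1}$.
This contradicts Lemma \ref{lem:groups}(b).
\end{proof}

\begin{remark}
Any functor on spaces that inverts weak equivalences takes $f$ to a
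pro-isomorphism, by Theorem \ref{thm:main}(b). This includes $\pi_0 \Map(T,R(-))$
for every $T$ and all generalized homology theories. The obstruction above
escapes because it depends on an actual map $x$ as a base point, and a homotopy
can move that base point around a non-trivial loop.
\end{remark}

\section{Consequences}

\subsection{Base change}

We continue with the map $f$ of Definition \ref{defn:example}. Let $P$ be the
levelwise homotopy pullback of $f$ along itself, so that
\[
P_n = X_n \times_{Y_n} \Map(\Delta^1, Y_n) \times_{Y_n} X_n.
\]

\begin{cor}
\label{cor:base-change}
The first projection $p\colon P \to X$ is not a pro-homotopy equivalence.
\end{cor}

\begin{proof}
The diagonal map $\delta\colon X \to P$, defined with constant paths, satisfies
$p\delta = 1$. If $p$ were a pro-homotopy equivalence, then $\delta p$ would be
the identity in $\pro\Ho(\sSet)$. Since $P_1$ is a Kan complex, there would be
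an $m$ and a homotopy between the maps $b$ and $\delta p b$ from $P_m$ to $P_1$.

Any test loop at level $m$ gives a map $(x,\lambda,x)\colon T \to P_m$. The
homotopy then gives a path in $\Map(T,P_1)$ from $(bx, b\lambda, bx)$ to
$\delta b x$. Such a path consists of two loops $\mu_0$ and $\mu_1$ at $bx$ in
$\Map(T,X_1)$, together with a square showing that
$[b\lambda] = [f_1\mu_0]\,[f_1\mu_1]^{-1}$. Thus every test loop at level $m$
lifts, contrary to Lemma \ref{lem:no-lift}.
\end{proof}

\subsection{Finite complexes}

When $k$ is finite, each of the test loops in Lemma \ref{lem:no-lift} involves
only finitely many non-degenerate simplices. So each one already occurs in a
tower of finite complexes.

\begin{cor}
\label{cor:finite}
For all $r \geq 1$ and $m \geq 1$, there is a level map $f'$ between towers of
finite $r$-connected pointed spaces that satisfies the hypothesis of
Lemma \ref{lem:morita} but is not coherent at level $m$.
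\end{cor}

\begin{proof}
Take $k$ to be finite. Let $N = q_m(m+1)$, and let
$d_n = \max(N+1+m-n,\, 0)$. Define $X'_n = \sk_{d_n} X_n$ and
$Y'_n = \sk_{d_n} Y_n$, and let $f'$ be the restriction of $f$. These spaces are
finite and $r$-connected by Lemma \ref{lem:levels}.

The maps $g_n$ of Lemma \ref{lem:inverse} restrict to the skeleta because
$d_{n+1} \leq d_n$. The homotopies restrict as well, because either
$d_n = d_{n+1} + 1$ or $X'_{n+1}$ is a point.

Since $T_m$ has dimension at most $N$ and $d_m = N+1$, the test loop of
Lemma \ref{lem:no-lift} is a test loop for $f'$. If it lifted for $f'$, then it
would lift for $f$. So $f'$ is not coherent at level $m$ by
Lemma \ref{lem:obstruction}(b).
\end{proof}

The towers in this corollary depend on $m$, and each of them is eventually a
point. They do not give a shape equivalence of compacta that fails to be a
strong shape equivalence. For that, one would need a single tower of finite
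complexes that fails at every level, whereas our construction uses a new factor
of $X_1$ for each $m$.

\end{document}
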